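\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumerate}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\Ralg}{\bR^{\mathrm{alg}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gG}{\mathbf{G}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\gU}{\mathbf{U}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\newtheorem{theorem}{Theorem}[section]
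\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the height bound for pre-special points of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daw and Orr proved that a pre-special point $x$ in a fixed fundamental set for a Shimura variety has height at most polynomial in $\abs{\disc R_x}$, where $R_x$ is the centre of the endomorphism ring of its $\bZ$-Hodge structure.
We give a short elementary proof, based on the primitive idempotents of $R_x\otimes\bC$, and obtain a linear bound in a natural system of coordinates.
We also give a short proof of the version in terms of the Mumford--Tate torus which is used for the Andr\'e--Oort conjecture.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the theorem of Daw and Orr \cite{DO16} on heights of pre-special points.
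That theorem is the step in the Pila--Zannier approach to the Andr\'e--Oort conjecture which turns special points into algebraic points of controlled height, so that they can be counted.
It extends to all Shimura varieties the bound of Pila and Tsimerman for the Siegel upper half-space (\cite{PT13} Theorem~3.1).

Here is the statement, which is \cite{DO16} Theorem~1.1.
We write $\Ralg=\Qbar\cap\bR$, where $\Qbar\subset\bC$, and $\rH$ for the absolute multiplicative Weil height.

\begin{theorem}\label{main}
Fix the following data:
\begin{enumerate}[(i)]
\item a Shimura datum $(\gG,X)$ with $\gG$ adjoint;
\item a faithful $\bQ$-representation $\rho\colon\gG\to\GL(E)$ and a lattice $E_\bZ\subset E$;
\item a fundamental set $\cF\subset X$ for a congruence subgroup of $\gG(\bQ)$, given by \cite{Bor69} Th\'eor\`eme~13.1 with a pre-special base point $x_0$;
\item a realisation of $X$ which is semialgebraic over $\Ralg$.
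\end{enumerate}
For $x\in X$, write $R_x$ for the centre of the endomorphism ring of the $\bZ$-Hodge structure $(E_\bZ,\rho\circ x)$.
Then there are $C_1,C_2>0$, depending only on these data, such that every pre-special $x\in\cF$ satisfies
\[ \rH(x)\le C_1\abs{\disc R_x}^{C_2}. \]
\end{theorem}

In \cite{DO16}, $\rho$ is also assumed to be self-dual; this is automatic (see section~\ref{polarisation}).

We deduce the theorem from a more precise one.
A point $x\in X$ is a homomorphism from the Deligne torus $\bS$ to $\gG_\bR$, and it is determined by the single real matrix
\[ h_x=\rho(x(2+i)), \]
written in a fixed basis of $E_\bZ$.
If the entries of $h_x$ are used as coordinates, then the exponent can be taken to be~$1$.

\begin{theorem}\label{linear}
Given data (i)--(iii), there is $C_3>0$ such that, for every pre-special $x\in\cF$, the matrix $h_x$ has algebraic entries and
\[ \rH(h_x)\le C_3\abs{\disc R_x}. \]
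\end{theorem}

\subsection{Pre-special points and realisations}\label{realisations}

Our conventions are those of \cite{DO16} section~1.2.
The \textbf{Mumford--Tate group} of $x\in X$ is the smallest $\bQ$-subgroup of $\gG$ through which $x$ factors, and $x$ is \textbf{pre-special} if this group is a torus.

A \textbf{realisation} identifies $X$ with an analytic subset of a quasi-projective variety over $\Qbar$, and $\rH(x)$ is the height of the resulting point of projective space.
The realisation is \textbf{semialgebraic over $\Ralg$} if, for each point $y\in X$ with algebraic coordinates, the map $g\mapsto gy$ on $\gG(\bR)$ is semialgebraic with coefficients in $\Ralg$.
Here we use the real and imaginary parts of the coordinates in the standard affine charts.

Pre-special points have algebraic coordinates in such a realisation (\cite{UY11} Proposition~3.7; see \cite{DO16} section~1.2), as the statement of Theorem~\ref{main} presupposes.
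We use this only for $x_0$.

\subsection{The bound in terms of the Mumford--Tate torus}\label{invariants}

To compare heights with Galois orbits, one needs a bound in terms of different invariants.
Let $K\subset\gG(\bA_f)$ be a compact open subgroup.
For a pre-special point $x$, let
\begin{enumerate}[(a)]
\item $\gM$ be its Mumford--Tate torus and $L$ the splitting field of $\gM$;
\item $K_\gM^m=\prod_pK^m_{\gM,p}$ be the maximal compact subgroup of $\gM(\bA_f)$, and $K_\gM=K\cap\gM(\bA_f)$;
\item $i(\gM)$ be the number of primes $p$ with $K\cap\gM(\bQ_p)\ne K^m_{\gM,p}$.
\end{enumerate}
We also reprove the following, which is \cite{DO16} Theorem~1.4.

\begin{theorem}\label{torus}
Fix data (i), (iii) and (iv) as in Theorem~\ref{main}.
There is $C_4>0$ with the following property.
For every $K$ and every $B>0$ there is $C_5>0$ such that all pre-special $x\in\cF$ satisfy
\[ \rH(x)\le C_5\,B^{i(\gM)}\,[K_\gM^m:K_\gM]^{C_4}\,\abs{\disc L}^{C_4}. \]
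\end{theorem}

\subsection{Comparison with earlier work}

The proofs in \cite{PT13} and \cite{DO16} construct a basis of small height adapted to $x$.
For general $\gG$, this amounts to finding $g\in\gG(\Ralg)$ of small height with $gx_0=x$.
Daw and Orr do so through four successive bases, using Minkowski's theorems, a tensor whose stabiliser is $\gG$, and a theorem on real points of small height on varieties.
The last of these relies on Chow forms and the arithmetic B\'ezout theorem.

None of these tools is needed here, because we never ask for $g$ to be algebraic.
We bound only its norm.
The arithmetic is carried by the primitive idempotents of $R_x\otimes\bC$, which are canonically attached to $x$.
They are orthogonal projections for the Hodge metric, they are permuted by the Galois group, and they become integral after multiplication by $\abs{\disc R_x}^{1/2}$.
These three properties prevent $x$ from lying far out in a cusp, and then they bound the height of $x$.

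We keep two ideas from \cite{PT13} and \cite{DO16}.
One is to play the positivity of a polarisation against its integrality.
The other is that, in a Siegel set, a lower bound for the lengths of lattice vectors gives an upper bound for the group element (\cite{DO16} section~2.6).
Bounds for rational vectors in orbits of Siegel sets go back to Borel and Harish-Chandra (\cite{BHC62} Lemma~5.4).
Quantitative results of this kind are due to Daw and Orr \cite{DO21}, to Richard and Yafaev \cite{RY21} and, for Hodge vectors, to Urbanik \cite{Urb24}.
We do not use them.

The passage from Theorem~\ref{main} to Theorem~\ref{torus} in \cite{DO16} section~4 follows Tsimerman (\cite{Tsi12} Lemma~7.2).
From that argument we take the reciprocity morphism and the Vandermonde determinant.
A single volume estimate replaces its use of Goursat's lemma, integral models of tori, the $p$-adic exponential and a lower bound of Ullmo and Yafaev for local indices.
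Related bounds for adelic orbits of tori appear in \cite{RY21} Appendix~B and \cite{RY24} section~8.

\subsection{Outline of the paper}

Section~\ref{sec:height} proves Theorem~\ref{linear}.
Section~\ref{sec:semialg} changes coordinates to obtain Theorem~\ref{main}.
Section~\ref{sec:tori}, which is not needed for these two theorems, bounds $\disc R_x$ in terms of the Mumford--Tate torus and so proves Theorem~\ref{torus}.

\section{Height bound in terms of the discriminant}\label{sec:height}

Write $D=\abs{\disc R_x}$.
After recording the properties of the idempotents, we prove Theorem~\ref{linear} in three steps:
\begin{enumerate}
\item non-zero lattice vectors have length at least $D^{-1/4}$ in the Hodge metric of $x$;
\item hence $x=gx_0$ for a real matrix $g$ such that $g$ and $g^{-1}$ have norm $O(D^{1/4})$;
\item hence the idempotents have norm $O(D^{1/2})$, and $h_x$ has height $O(D)$.
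\end{enumerate}

\subsection{Notation}

Let $n=\dim E$.
We identify $\gG$ with $\rho(\gG)$ and write endomorphisms of $E$ as matrices in a fixed basis of $E_\bZ$.
Constants implied by $\ll$ depend on the fixed data and never on $x$.

For $x\in X$, let $\mu_x(z)=x_\bC(z,1)$ be the Hodge cocharacter.
These cocharacters are all conjugate, so we can fix an integer $w\ge1$ such that their weights on $E_\bC$ lie in $[-w,w]$.

Since $\gG$ is adjoint, $x$ is trivial on $\bR^\times$.
Thus $x(z)=\mu_x(z/\bar z)$.
In particular $x(i)^2=1$ and
\[ h_x=\mu_x(\theta),\qquad\text{where }\theta=\frac{2+i}{2-i}=\frac{3+4i}{5}. \]
The number $\theta$ is not an algebraic integer, so it is not a root of unity.
Hence the weight-$q$ space of $\mu_x$ is the $\theta^q$-eigenspace of $h_x$, and $h_x$ determines $x$.

\subsubsection{Hodge metrics}\label{polarisation}

Conjugation by $x_0(i)$ is a Cartan involution of $\gG_\bR$.
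By \cite{Del79}~1.1.15, there is therefore a $\gG$-invariant bilinear form $\Psi$ on $E_\bR$ such that $\Psi(v,x_0(i)v')$ is symmetric and positive definite.
As $x_0(i)^2=1$, a $\gG$-invariant form $\Psi$ is symmetric if and only if $\Psi(v,x_0(i)v')$ is symmetric.
The space of invariant symmetric forms is defined over $\bQ$, and positive definiteness is an open condition.
So we may take $\Psi$ to be rational and, after scaling, $\bZ$-valued on $E_\bZ$.

Extend $\Psi$ bilinearly to $E_\bC$.
For $x\in X$, put
\[ \Theta_x(v,v')=\Psi(\bar v,x(i)v'),\qquad \abs{v}_x^2=\Theta_x(v,v). \]
The invariance of $\Psi$ gives
\begin{equation}\label{equivariance}
\Theta_{gx}(gv,gv')=\Theta_x(v,v')\qquad\text{for } g\in\gG(\bR).
\end{equation}
Hence every $\Theta_x$ is a positive definite Hermitian form.
We write $\norm{\cdot}$ for the operator norm attached to $\abs{\cdot}_{x_0}$.

\subsubsection{The Siegel set}

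By its construction (\cite{Bor69} 12.3 and 13.1, written for a left action),
\[ \cF=\Xi\,\omega A_tK_\infty\,x_0,\qquad A_t=\{a\in\gS(\bR)^+ : \alpha(a)\ge t\text{ for all simple roots }\alpha\}. \]
Here $\Xi\subset\gG(\bQ)$ is finite, $K_\infty\subset\gG(\bR)$ is compact, $t>0$ and $\gS$ is a maximal $\bQ$-split torus.
The roots are ordered by a minimal parabolic $\bQ$-subgroup $\gU\rtimes Z_\gG(\gS)$, and $\omega$ is a compact set of real points of this subgroup.

For $a\in A_t$, the map $y\mapsto a^{-1}ya$ fixes $Z_\gG(\gS)$ pointwise.
On the root space of a root $\beta$ in $\Lie\gU$ it acts by $\beta(a)^{-1}$, which is bounded on $A_t$.
So $\bigcup_{a\in A_t}a^{-1}\omega a$ is relatively compact (this is \cite{Bor69} Lemme~12.2).
Writing $ya=a(a^{-1}ya)$, we obtain a compact set $\Omega\subset\gG(\bR)$ such that
\begin{equation}\label{shape}
\cF\subset\Xi\,\gS(\bR)\,\Omega\,x_0.
\end{equation}
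This is the only property of $\cF$ that we use.

\subsubsection{Data attached to a pre-special point}\label{variable}

Let $x$ be pre-special, with Mumford--Tate torus $\gM$.
Let $F$ be the centre of the endomorphism algebra of the $\bQ$-Hodge structure $(E,x)$.
Then $R=R_x=F\cap\End(E_\bZ)$ is an order in $F$.
We put $D=\abs{\disc R}$, the discriminant being taken for the trace form of $F/\bQ$.

Let $\chi_1,\dots,\chi_d$ be the distinct characters of $\gM$ which occur in $E_\bC$.
Let $E_1,\dots,E_d$ be their eigenspaces and $e_1,\dots,e_d$ the projections onto the summands of $E_\bC=\bigoplus_jE_j$.
Each point $t$ of $\gM$ is then the matrix $\sum_j\chi_j(t)e_j$.

\subsection{The idempotents}

\begin{lemma}\label{idempotents}
The matrices $e_1,\dots,e_d$ have the following properties.
\begin{enumerate}[(i)]
\item They form a basis of $F\otimes\bC$.
\item They have entries in $\Qbar$ and are permuted by $\Gal(\Qbar/\bQ)$.
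\item The entries of $\sqrt D\,e_j$ are algebraic integers.
\item They are orthogonal projections for $\Theta_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centraliser of an element of $\End(E)$ is defined over $\bQ$, so such an element commutes with $x$ if and only if it commutes with $\gM$.
The complexified algebra of Hodge endomorphisms is therefore $\prod_j\End(E_j)$, whose centre is $\bigoplus_j\bC e_j$.
This proves (i).
Part (ii) holds because $\gM$ and $E$ are defined over $\bQ$.

For (iii), take a $\bZ$-basis $a_1,\dots,a_d$ of $R$ and write
\begin{equation}\label{basis}
a_l=\sum_ja_{lj}e_j,\qquad\text{so that}\qquad \det(a_{lj})^2=\disc R=\pm D.
\end{equation}
The $a_{lj}$ are eigenvalues of integer matrices, so they are algebraic integers.
By Cramer's rule, $\sqrt D\,e_j$ is a linear combination of the $a_l$ whose coefficients are algebraic integers.

Finally, $\gM(\bR)$ fixes $x$, so it acts unitarily for $\Theta_x$ by \eqref{equivariance}.
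It is Zariski dense in $\gM$, so the $\chi_j$ remain distinct on it.
Thus the $E_j$ are pairwise orthogonal, which is (iv).
\end{proof}

\subsection{A lower bound for lattice vectors}

\begin{lemma}\label{short}
Every non-zero $v\in E_\bZ$ satisfies $\abs{v}_x\ge D^{-1/4}$.
\end{lemma}

\begin{proof}
Put $b_j=\sqrt D\,\Psi(v,e_jv)$.
By Lemma~\ref{idempotents}(ii) and (iii), the $b_j$ are algebraic integers which are permuted up to sign by $\Gal(\Qbar/\bQ)$.
The element $x(i)\in\gM(\bR)$ acts on $E_j$ by $\pm1$, so Lemma~\ref{idempotents}(iv) gives
\[ \abs{b_j}=\sqrt D\,\abs{\Theta_x(v,e_jv)}=\sqrt D\,\abs{e_jv}_x^2\le\sqrt D\,\abs{v}_x^2. \]
Since $\sum_je_jv=v\ne0$, some $b_j$ is non-zero.
A non-zero algebraic integer has a conjugate of absolute value at least $1$.
Hence $1\le\sqrt D\,\abs{v}_x^2$.
\end{proof}

\subsection{Bounding the height of $h_x$}

From now until the end of this section, the pre-special point $x$ lies in $\cF$.

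\begin{lemma}\label{norm}
There is $g\in\gG(\bR)$ with $gx_0=x$ and $\norm{g},\norm{g^{-1}}\ll D^{1/4}$.
\end{lemma}

\begin{proof}
Fix, independently of $x$, a basis $v_1,\dots,v_n$ of $E$ consisting of eigenvectors for the $\bQ$-split torus $\gS$, with characters $\lambda_1,\dots,\lambda_n$.
Scale it so that $\gamma v_l\in E_\bZ$ for all $l$ and all $\gamma\in\Xi$.

By \eqref{shape}, $x=gx_0$ where $g=\gamma a\kappa$ with $\gamma\in\Xi$, $a\in\gS(\bR)$ and $\kappa\in\Omega$.
Lemma~\ref{short} and \eqref{equivariance} give
\[ D^{-1/4}\le\abs{\gamma v_l}_x=\abs{\kappa^{-1}a^{-1}v_l}_{x_0}\ll\abs{\lambda_l(a)}^{-1} \]
for every $l$.
So $\norm{a}\ll D^{1/4}$, and hence $\norm{g}\ll D^{1/4}$.
The matrix $g^{-1}$ is the adjoint of $g$ for the fixed non-degenerate form $\Psi$, so $\norm{g^{-1}}\ll\norm{g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Take $g$ as in Lemma~\ref{norm}.
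By Lemma~\ref{idempotents}(iv) and \eqref{equivariance}, $g^{-1}e_jg$ is an orthogonal projection for $\Theta_{x_0}$.
Therefore
\begin{equation}\label{ebound}
\norm{e_j}\le\norm{g}\,\norm{g^{-1}}\ll D^{1/2}\qquad\text{for all } j.
\end{equation}
With $q_j=\langle\chi_j,\mu_x\rangle\in[-w,w]$, we have
\begin{equation}\label{hx}
h_x=\sum_j\theta^{q_j}e_j.
\end{equation}
Both $5\theta$ and $5\theta^{-1}$ lie in $\bZ[i]$, so the entries of $5^w\sqrt D\,h_x$ are algebraic integers.
Each Galois conjugate of this matrix has the form $\pm5^w\sqrt D\sum_j\theta^{\pm q_j}e_{\pi(j)}$ for a permutation $\pi$.
Since $\abs\theta=1$, its entries are $\ll D$ by \eqref{ebound}.

Thus the projective point $[1:h_x]=[5^w\sqrt D:5^w\sqrt D\,h_x]$ has integral coordinates all of whose conjugates are $\ll D$.
The finite places contribute at most $1$ to its height, and so $\rH(h_x)\ll D$.
\end{proof}

\section{Heights and semialgebraic maps}\label{sec:semialg}

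It remains to pass from $h_x$ to the coordinates of $x$ in a given realisation.
We use the Tarski--Seidenberg theorem in the following form: a projection of a set which is semialgebraic over $\Ralg$ is again described by a Boolean combination of sign conditions on finitely many polynomials over $\Ralg$.
The next lemma is standard.

\begin{lemma}\label{semialg}
Let $f$ be a real-valued function on a subset $A\subset\bR^s$, whose graph is semialgebraic over $\Ralg$.
There is $c>0$ such that, for every $y\in A$ with algebraic coordinates, $f(y)$ is algebraic and $\rH(f(y))\ll\rH(y)^c$.
\end{lemma}

\begin{proof}
Describe the graph by sign conditions on polynomials $P_1,\dots,P_r\in\Ralg[Y,T]$, of degree at most $c$.
Given $y$, the number $f(y)$ is a root of some $P_l(y,T)$ which is not the zero polynomial in $T$.
Otherwise all the signs of the $P_l(y,T)$ would be constant near $T=f(y)$, and the graph would contain a vertical segment.

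The coefficients of $P_l(y,T)$ are values at $y$ of fixed polynomials, so they define a projective point of height $\ll\rH(y)^c$.
By Cauchy's bound for roots, applied at each place, a root has at most twice this height.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\xi$ be the real or imaginary part of a coordinate on one of the standard affine charts $W$ of the projective space containing $X$.
Since $h_y$ determines $y\in X$, there is a function $f_\xi$ with $f_\xi(h_y)=\xi(y)$ for $y\in X\cap W$.
Its graph is
\[ \{(gh_{x_0}g^{-1},\,\xi(gx_0)) : g\in\gG(\bR),\ gx_0\in W\}. \]
The real matrix $h_{x_0}$ has algebraic entries, by \eqref{hx} and Lemma~\ref{idempotents}(ii) for the pre-special point $x_0$.
The map $g\mapsto gx_0$ is semialgebraic over $\Ralg$ (section~\ref{realisations}).
So the graph of $f_\xi$ is semialgebraic over $\Ralg$.

Now let $x\in\cF$ be pre-special and choose a chart containing it.
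Lemma~\ref{semialg} and Theorem~\ref{linear} give $\rH(\xi(x))\ll\rH(h_x)^c\ll D^c$ for each of the finitely many $\xi$ on that chart.
Since $\rH(x)\ll\prod_\xi\rH(\xi(x))$, the theorem follows.
\end{proof}

\section{Discriminants and Mumford--Tate tori}\label{sec:tori}

In this section we prove the following bound.
It implies \cite{DO16} Theorem~4.1, because the index of $R_x$ in the maximal order divides $\disc R_x$.

\begin{theorem}\label{index}
Let $(\gG,X)$ be any Shimura datum, $E$ a faithful $\bQ$-representation of $\gG$ and $E_\bZ\subset E$ a lattice.
There is $C_6>0$ with the following property.
For every compact open $K\subset\gG(\bA_f)$ and every $B>0$ there is $C_7>0$ such that, in the notation of section~\ref{invariants}, all pre-special $x\in X$ satisfy
\[ \abs{\disc R_x}\le C_7\,B^{i(\gM)}\bigl([K_\gM^m:K_\gM]\,\abs{\disc L}\bigr)^{C_6}. \]
\end{theorem}

We keep the integer $w$ and the notation of section~\ref{variable}.
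We use only parts (i)--(iii) of Lemma~\ref{idempotents}, whose proofs do not require $\gG$ to be adjoint.

The idea is that an element of $\gM(\bQ_p)$ which preserves the lattice has discriminant divisible by $D$.
So the stabiliser of the lattice lies in a set on which a certain polynomial is $p$-adically small.
Such a set has small volume, which forces the stabiliser to have large index.

\subsection{Small values of $p$-adic polynomials}

For a polynomial $f$ over $\Qbar_p$, let $\norm{f}_p$ be the largest absolute value of its coefficients.
This norm is multiplicative, by Gauss's lemma.
Give $\bZ_p^m$ the Haar measure of total volume $1$.
Estimates of the following type are well known (compare \cite{KT07}).

\begin{lemma}\label{sublevel}
Let $f\in\Qbar_p[Y_1,\dots,Y_m]$ be non-zero, of degree at most $k$, where $k,m\ge1$.
For every $\eta>0$,
\[ \vol\{y\in\bZ_p^m : \abs{f(y)}_p\le\eta^{km}\norm{f}_p\}\le km\eta. \]
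\end{lemma}

\begin{proof}
We may assume that $\eta<1$ and $\norm f_p=1$.
If $m=1$, then $f$ is a unit times a product of at most $k$ factors $aY-b$ with $\max(\abs a_p,\abs b_p)=1$.
If $\abs{f(y)}_p\le\eta^k$, then $\abs{ay-b}_p\le\eta$ for one of these factors.
This forces $\abs a_p=1$, so it confines $y$ to a subset of $\bZ_p$ of diameter at most $\eta$, and hence of volume at most $\eta$.

If $m>1$, regard $f$ as a polynomial in $Y_m$ and choose a coefficient $f_0$ with $\norm{f_0}_p=1$.
By induction, $\abs{f_0(y')}_p>\eta^{k(m-1)}$ for all $y'\in\bZ_p^{m-1}$ outside a set of volume at most $k(m-1)\eta$.
For such $y'$ we have $\norm{f(y',\cdot)}_p>\eta^{k(m-1)}$.
By the case $m=1$, the $y_m$ with $\abs{f(y',y_m)}_p\le\eta^{km}$ then have volume at most $k\eta$.
Fubini's theorem completes the proof.
\end{proof}

\subsection{The discriminant at one prime}

Put $\Delta=\abs{\disc L}$ and $m=[L:\bQ]$.
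The $\chi_j$ generate the character group of $\gM$, so $\Gal(L/\bQ)$ permutes them faithfully and $m\le n!$.
Set
\[ k=2wn^2\,n!,\qquad K_p^0=\gG(\bQ_p)\cap\GL(E_\bZ\otimes\bZ_p),\qquad N_p=[K^m_{\gM,p}:K_p^0\cap\gM(\bQ_p)]. \]
For each $p$, fix an embedding $\Qbar\to\Qbar_p$.

\begin{proposition}\label{local}
For every prime $p$,
\[ \abs{D}_p^{-1}\le(2^mkmN_p)^{km}\,\abs{\Delta}_p^{-k}. \]
Moreover, if $p\nmid D$ then $N_p=1$.
\end{proposition}

\begin{proof}
If $t\in K^m_{\gM,p}$, then the $\chi_j(t)$ are $p$-adic units.
When $p\nmid D$, Lemma~\ref{idempotents}(iii) shows that $t^{\pm1}=\sum_j\chi_j(t)^{\pm1}e_j$ has $p$-integral entries.
This proves the second assertion.

\emph{The polynomial.}
Let $\sigma$ run over $\Gal(L/\bQ)$.
Applying $\mu_x$ and then the norm from $L$ to $\bQ$ gives the reciprocity morphism $r\colon\Res_{L/\bQ}\mathbb{G}_m\to\gM$.
It satisfies
\[ \chi_j(r(z))=\prod_\sigma\sigma(z)^{q_{j\sigma}},\qquad q_{j\sigma}=\langle\chi_j,\sigma\mu_x\rangle=\langle\sigma^{-1}\chi_j,\mu_x\rangle\in[-w,w]. \]
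The cocharacters $\sigma\mu_x$ generate a $\bQ$-subtorus through which $x$ factors, so they generate $\gM$.
Hence the monomials $T_j=\prod_\sigma Z_\sigma^{q_{j\sigma}+w}$, in $m$ variables $Z_\sigma$, are pairwise distinct.
It follows that
\[ P=\prod_{j\ne j'}(T_j-T_{j'}) \]
has $\norm P_p=1$.
Its degree is at most $2wmd^2\le k$.

Choose a $\bZ$-basis $\beta_1,\dots,\beta_m$ of $\cO_L$, and use it to identify $\cO_L\otimes\bZ_p$ with $\bZ_p^m$.
Let $f(Y)$ be obtained from $P$ by substituting $Z_\sigma=\sum_l\sigma(\beta_l)Y_l$.
The matrix $(\sigma(\beta_l))$ is integral and the square of its determinant is $\pm\Delta$, so the entries of its inverse have absolute value at most $\abs\Delta_p^{-1}$.
Substituting back gives $1=\norm P_p\le\norm f_p\abs\Delta_p^{-k}$, that is,
\begin{equation}\label{gauss}
\norm f_p\ge\abs\Delta_p^k.
\end{equation}

\emph{A large set on which it is small.}
The group $U=(\cO_L\otimes\bZ_p)^\times$ has volume $\prod_{\mathfrak p\mid p}(1-1/\mathrm{N}\mathfrak p)\ge2^{-m}$.
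It is compact, so $r(U)\subset K^m_{\gM,p}$.
Therefore the subgroup $U'=\{z\in U:r(z)\in K_p^0\}$ has volume at least $2^{-m}N_p^{-1}$.

Let $z\in U'$ and $t=r(z)$.
By Lemma~\ref{idempotents}(i), $t$ lies in $(F\otimes\bQ_p)\cap\End(E_\bZ\otimes\bZ_p)=R\otimes\bZ_p$.
So $1,t,\dots,t^{d-1}$ are $\bZ_p$-linear combinations of the $a_l$ in \eqref{basis}, and the Vandermonde determinant of $\chi_1(t),\dots,\chi_d(t)$ is a $\bZ_p$-multiple of $\det(a_{lj})$.
Since the $\sigma(z)$ are units, we get
\[ \abs{f(z)}_p=\prod_{j\ne j'}\abs{\chi_j(t)-\chi_{j'}(t)}_p\le\abs D_p. \]

Lemma~\ref{sublevel}, with $\eta^{km}=\abs D_p/\norm f_p$, now gives $2^{-m}N_p^{-1}\le km\eta$.
Thus $\norm f_p/\abs D_p\le(2^mkmN_p)^{km}$, and \eqref{gauss} finishes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{index} and~\ref{torus}}

\begin{proof}[Proof of Theorem~\ref{index}]
Implied constants may now depend on $K$ and $B$.
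Let $\nu(D)$ be the number of primes dividing $D$.
For any fixed $b\ge1$,
\begin{equation}\label{divisor}
b^{\nu(D)}\ll_b D^{1/2},
\end{equation}
because $b\le p^{1/2}$ for all but finitely many primes $p$.

Put $N=[K_\gM^m:K_\gM]$ and $K^0=\prod_pK_p^0$.
Then
\[ \prod_pN_p=[K_\gM^m:K^0\cap\gM(\bA_f)]\le[K:K\cap K^0]\,N\ll N. \]
Multiply the inequality of Proposition~\ref{local} over the primes dividing $D$, and use $m\le n!\le k$.
With $b=(2^kk^2)^{k^2}$, this gives $D\ll b^{\nu(D)}(N\Delta)^{k^2}$.
By \eqref{divisor},
\[ D\ll(N\Delta)^{2k^2}. \]

Since $K$ is open, it contains $K_p^0$ for all $p$ outside a finite set independent of $x$.
If $p$ is outside this set and $p\nmid D$, then $K^m_{\gM,p}\subset K_p^0\subset K$ by Proposition~\ref{local}.
Hence $i(\gM)\le\nu(D)+O(1)$, and \eqref{divisor} gives $B^{-i(\gM)}\ll D$.
Therefore $B^{-i(\gM)}D\ll D^2\ll(N\Delta)^{4k^2}$, which is the theorem with $C_6=4k^2$.
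\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
Take $E=\Lie\gG$, which is faithful because $\gG$ is adjoint, and any lattice in it.
Apply Theorem~\ref{main}, and then Theorem~\ref{index} with $B^{1/C_2}$ in place of $B$.
This gives the result with $C_4=C_2C_6$.
\end{proof}

\end{document}
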